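# Stability of the Caffarelli–Kohn–Nirenberg inequality beyond the Felli–Schneider curve: critical points at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Caffarelli–Kohn–Nirenberg (CKN) inequality
$$\Big(\int_{\mathbb R^d}|x|^{-b(p+1)}|u|^{p+1}dx\Big)^{\frac2{p+1}}\le S_{a,b}\int_{\mathbb R^d}|x|^{-2a}|\nabla u|^2dx$$
for $d\ge2$, $a<\frac{d-2}2$ and $a<b<a+1$. Sharp stability of its critical points at infinity is known above and on the Felli–Schneider curve, where there is a single explicit bubble. Below the curve there are non-radial bubbles, which are in general unclassified, and degeneracy occurs. We prove the sharp estimate in the whole range, with no assumption on the bubbles. A nonnegative function with bounded energy and Euler–Lagrange residual $\Gamma$ lies within
$$C\big(\Gamma^{\gamma}+\zeta_p(\Gamma)\big)$$
of a sum of positive solutions. Here $\gamma$ is the optimal exponent for one bubble, which we show to be a positive rational number, and $\zeta_p$ is the Deng–Sun–Wei modulus. The bound is optimal for every number $\nu\ge2$ of bubbles. Thus *degeneracy and interaction never amplify each other*. We also obtain, in the whole range, a Bianchi–Egnell inequality and convergence of the weighted fast diffusion flow to a single extinction profile.

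**Keywords:** Caffarelli–Kohn–Nirenberg inequality; Sharp stability; Symmetry breaking; Critical points at infinity.

**AMS Subject Classification:** 35B35; 35B40; 35J20; 35K67.

## 1. Introduction

### 1.1. Background and previous results

Throughout the paper,
$$d\ge2,\qquad \kappa:=\frac{d-2}2-a>0,\qquad a<b<a+1,\qquad p=\frac{d+2(1+a-b)}{d-2(1+a-b)}.\tag{1.1}$$
Thus $p>1$, and $p<\frac{d+2}{d-2}$ if $d\ge3$. Let $D^{1,2}_a$ be the completion of $C_c^\infty(\mathbb R^d\setminus\{0\})$ for the norm $\|u\|^2=\int|x|^{-2a}|\nabla u|^2$. The inequality of Caffarelli, Kohn and Nirenberg [CKN], with best constant $S_{a,b}$, is
$$\big\||x|^{-b}u\big\|_{L^{p+1}}^2\le S_{a,b}\|u\|^2.\tag{1.2}$$
Its Euler–Lagrange equation is
$$-\operatorname{div}(|x|^{-2a}\nabla u)=|x|^{-b(p+1)}|u|^{p-1}u.\tag{1.3}$$
A *bubble* is a positive solution of (1.3) in $D^{1,2}_a$. The dilations $u_\lambda=\lambda^\kappa u(\lambda\,\cdot)$ preserve bubbles. The residual of a function $u$ is
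$$\Gamma(u)=\big\|\operatorname{div}(|x|^{-2a}\nabla u)+|x|^{-b(p+1)}|u|^{p-1}u\big\|_{(D^{1,2}_a)^*}.$$

Put
$$\kappa_l=\Big(\frac{4l(l+d-2)}{(p+1)^2-4}\Big)^{1/2},\qquad l=1,2,\dots$$
The Felli–Schneider curve $b=b_{FS}(a)$ is the curve $\kappa=\kappa_1$. If $\kappa\le\kappa_1$, every bubble is a dilation of one explicit radial function, by the work of Chou and Chu [CC] and of Dolbeault, Esteban and Loss [DEL]. If $\kappa>\kappa_1$, that is, $a<0$ and $b<b_{FS}(a)$, extremals exist but are not radial [CW, FS]. For $d=2$ and $p=3$, a classification of the solutions of the corresponding planar equation appears in the recent preprint [Pre]. We know of no classification for general $d$ and $p$.

The stability problem has two forms. The first goes back to Bianchi and Egnell [BE] and bounds the distance to the extremals by the deficit. For (1.2) the optimal power of the distance is $2$ when $\kappa<\kappa_1$ (Wei and Wu [WW1]) and $4$ when $\kappa=\kappa_1$ (Frank and Peteranderl [FP]). Li and Wei [LW] determined how the constants depend on the dimension in these cases.

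The second form quantifies Struwe's decomposition [St] and bounds the distance to sums of bubbles by $\Gamma(u)$. For the Sobolev inequality it was solved by Ciraolo, Figalli and Maggi [CFM], Figalli and Glaudo [FG], and Deng, Sun and Wei [DSW]. The answer involves the modulus
$$\zeta_p(s)=\begin{cases}s,&p>2,\\ s\sqrt{\log(e+1/s)},&p=2,\\ s^{p/2},&1<p<2,\end{cases}\qquad \zeta_p(0)=0.$$
For (1.3), the following optimal bounds are known.

1. If $\kappa<\kappa_1$, the bound is $\Gamma$ for one bubble and $\zeta_p(\Gamma)$ for several [WW1].
2. If $\kappa=\kappa_1$, the bound is $\Gamma^{1/3}$. This was proved by Zhou and Zou [ZZ] for one bubble and by Wei and Wu [WW2] for any number.

These proofs use the explicit bubble and its explicit kernel. In [WW2] the nonlinearity is expanded to sixth order. Related multi-bubble results involving a non-explicit solution, such as [CKW], assume that this solution is nondegenerate.

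### 1.2. Main results

The results above leave out the entire symmetry breaking region, which leads to the following question.

$(\mathcal Q)$ *Are the critical points at infinity of (1.2) quantitatively stable when $b<b_{FS}(a)$, and what is the optimal rate?*

Let $\mathcal S$ be the set of all bubbles. Let $\mathcal S_0$ be the set of *centred* bubbles, those with $U(x/|x|^2)=|x|^{2\kappa}U(x)$. Every bubble is a dilation of a centred one [CW]. Let $\mathcal M_\nu$ be the set of sums of $\nu$ bubbles, with $\mathcal M_0=\{0\}$, and let $\mathcal M=\bigcup_{\nu\ge0}\mathcal M_\nu$.

**Theorem 1.1.** *Assume (1.1). There is a rational number $\gamma=\gamma(d,a,b)\in(0,1]$ such that, with*
$$\omega_\nu(s)=s^\gamma\quad(\nu=0,1),\qquad \omega_\nu(s)=s^\gamma+\zeta_p(s)\quad(\nu\ge2),$$
*the following hold.*

*(a) For every $E>0$ there is $C$ with the following property. If $u\in D^{1,2}_a$ is nonnegative and $\|u\|\le E$, then there are $\nu\ge0$, $U_1,\dots,U_\nu\in\mathcal S_0$ and $\lambda_1,\dots,\lambda_\nu>0$ such that*
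$$\Big\|u-\sum_{j=1}^\nu (U_j)_{\lambda_j}\Big\|\le C\,\omega_\nu(\Gamma(u)),\qquad \min\Big\{\frac{\lambda_i}{\lambda_j},\frac{\lambda_j}{\lambda_i}\Big\}^{\kappa}\le C\,\Gamma(u)\quad(i\ne j).$$

*(b) For every $\nu\ge1$ there are $c>0$ and a bounded sequence of positive functions $u_n$ such that $\operatorname{dist}(u_n,\mathcal M_\nu)\to0$, $0<\Gamma(u_n)\to0$ and*
$$\operatorname{dist}(u_n,\mathcal M)\ge c\,\omega_\nu(\Gamma(u_n)).$$

**Remark.** The bubbles $U_j$ may differ from one another and may have any Morse index and any kernel. The exponent $\gamma$ depends on neither $\nu$ nor $E$. The proof also gives the local form of the estimate considered in [FG]: $u$ may change sign, provided it is close to a weakly interacting sum of bubbles with arbitrary signs (see the end of Section 5).

The next statement gives values of $\gamma$.

**Proposition 1.2.** *Fix $d$ and $p$.*

*(i) $\gamma=1$ if $\kappa<\kappa_1$, and $\gamma=\frac13$ if $\kappa=\kappa_1$.*

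*(ii) There is $\varepsilon>0$ such that $\gamma=1$ if $\kappa_1<\kappa<\kappa_1+\varepsilon$.*

*(iii) $\gamma\le\frac12$ if $d\ge3$ and $\kappa=\kappa_l$ with $l$ even.*

Part (i) restates known one-bubble results. Since $\frac13<\frac p2$, it shows that Theorem 1.1 contains the multi-bubble estimates of [WW1] (for $a<b$) and of [WW2]. Part (iii) shows that degeneracy does occur in the symmetry breaking region.

We give two applications. Let $\mathcal Z$ be the set of extremals of (1.2), together with $0$.

**Theorem 1.3.** *Assume (1.1). There is $c>0$ such that, for all $u\in D^{1,2}_a\setminus\{0\}$,*
$$\|u\|^2-S_{a,b}^{-1}\big\||x|^{-b}u\big\|^2_{L^{p+1}}\ge c\,\|u\|^2\Big(\frac{\operatorname{dist}(u,\mathcal Z)}{\|u\|}\Big)^{1+\frac1\gamma}.$$

**Theorem 1.4.** *Assume (1.1). Let $u\not\equiv0$ be a nonnegative energy solution (as defined in Section 8) of*
$$|x|^{-b(p+1)}\partial_s(u^p)=\operatorname{div}(|x|^{-2a}\nabla u).$$
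*Then $u$ vanishes at a finite time $T_*$, and there is a single bubble $U$ such that*
$$\Big(\tfrac{p-1}p(T_*-s)\Big)^{-\frac1{p-1}}u(s)\to U\quad\text{in }D^{1,2}_a\text{ as }s\uparrow T_*.$$

For the unweighted flow, see [dPS, CFM, FG].

**Remark.** We do not compute $\gamma$ for all $(a,b)$, and we do not prove uniqueness or nondegeneracy of the extremals. Theorem 1.1 reduces the optimal rate to a finite-dimensional question about single bubbles. The exponent in Theorem 1.3 is not claimed to be optimal in general. Our constants come from compactness, and the line $b=a$ is not treated.

### 1.3. Sketch of the proof

The order of degeneracy of a bubble is unknown, so no expansion of fixed order can succeed. We use none.

In the first step we show that $\mathcal S_0$ is compact, and we reduce the equation near each bubble to the gradient of an analytic function $g$ of finitely many variables. This is the Łojasiewicz–Simon method [Si], which Engelstein, Neumayer and Spolaor [ENS] applied to the stability of Yamabe minimizers. A weighted supremum norm makes $u\mapsto u^p$ analytic, in the spirit of Feireisl and Simondon [FeS].

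In the second step we prove that the interaction $Q$ between the bubbles satisfies $Q\lesssim\Gamma$, without looking at their kernels. We replace $u$ by the minimizer of a penalized functional, somewhat as in the selection principle of [CL]. This minimizer solves the equation exactly between the bubbles. An inner variation then gives a Pohozaev identity on each neck, as in the analysis of singular Yamabe metrics [KMPS].

In the third step we separate the bubbles by cutting the right-hand side of the equation. Each piece is an approximate single bubble with residual $O(\zeta_p(\Gamma))$. The one-bubble estimate alone would now give only $\zeta_p(\Gamma)^\gamma$. A duality argument shows that $\nabla g$ is in fact $O(\Gamma)$, and this gives the sharp rate. That the interaction error is smaller against kernel elements than in norm is already central to [FG, DSW]. Here we obtain this gain for the exact nonlinear reduced equation.

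### 1.4. Structure of this paper

Section 2 contains preliminaries, and Section 3 treats one bubble. Section 4 estimates $Q$. Parts (a) and (b) of Theorem 1.1 are proved in Sections 5 and 6. Section 7 proves Proposition 1.2, and Section 8 proves Theorems 1.3 and 1.4.

## 2. Preliminaries

The substitution $u(x)=|x|^{-\kappa}v(-\log|x|,x/|x|)$ is an isometry from $D_a^{1,2}$ onto $H=H^1(\mathcal C)$, where $\mathcal C=\mathbb R\times\mathbb S^{d-1}$ and
$$\langle v,w\rangle=\int_{\mathcal C}(\nabla v\cdot\nabla w+\kappa^2vw);$$
see [CW]. We work on $\mathcal C$ from now on and keep the symbols $\mathcal S,\mathcal S_0,\mathcal M,\Gamma$. A set $I\subset\mathbb R$ is identified with $I\times\mathbb S^{d-1}$. Put
$$A=-\partial_t^2-\Delta_\theta+\kappa^2,\qquad G=A^{-1},\qquad N(v)=|v|^{p-1}v,$$
$$J(v)=\frac12\|v\|^2-\frac1{p+1}\int_{\mathcal C}|v|^{p+1},\qquad F(v)=\nabla J(v)=v-GN(v).$$
Then (1.3) becomes $Av=N(v)$, and $\Gamma(v)=\|F(v)\|$. The map $F$ is $C^1$, and $F'$ is bounded and uniformly continuous on bounded sets.

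Dilations become the translations $T_sv=v(\cdot-s,\cdot)$, and $\mathcal S_0$ consists of the bubbles that are even in $t$. By moving planes [CW], every bubble is a translate of an element of $\mathcal S_0$, and these are decreasing in $|t|$. We write $\Psi$ for the element of $\mathcal S_0$ that depends only on $t$.

The operator $G$ preserves positivity. On functions of $t$ it is convolution with $e^{-\kappa|t|}/(2\kappa)$. Hence, if $\psi=\psi(t)>0$ and $\log\psi$ is $\kappa$-Lipschitz,
$$|f|\le h(t)\psi(t)\quad\Longrightarrow\quad|Gf|\le\frac{\|h\|_{L^1(\mathbb R)}}{2\kappa}\,\psi.\tag{2.1}$$

**Lemma 2.1.** *There is $\varepsilon_0=\varepsilon_0(d,p,\kappa)>0$ with the following property. Let $D(t)=\min_{1\le j\le\nu}|t-t_j|$, let $R,M,\beta>0$, and let $\|w\|\le M$. Suppose that in $\{D>R\}$ either*

*(i) $Aw=qw+f$, with $|q|\le Me^{-\beta D}$ and $|f|\le Me^{-(\kappa+\beta)D}$; or*

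*(ii) $Aw=N(w)$ and $\|w\|_{L^{p+1}(D>R)}\le\varepsilon_0$.*

*Then $|w|\le Ce^{-\kappa D}$ in $\{D\ge R+1\}$, with $C$ independent of $w$ and of the points $t_j$.*

*Proof.* (i) Local estimates bound $w$ in $\{D\ge R+\frac12\}$. Let
$$\phi=\sum_j\big(e^{-\kappa|t-t_j|}-e^{-(\kappa+\beta/2)|t-t_j|}\big).$$
Away from the points $t_j$ we have $A\phi\ge\kappa\beta e^{-(\kappa+\beta/2)D}$. So, for $R_1$ large, in $\{D\ge R_1\}$,
$$\tfrac12e^{-\kappa D}\le\phi\le\nu e^{-\kappa D},\qquad|q|\le\kappa^2/2,\qquad(A-|q|)\phi\ge|f|.$$
Since $(A-|q|)|w|\le|f|$, the maximum principle gives $|w|\le C\phi$ there. The conclusion follows, even in $\{D\ge R+\frac12\}$.

(ii) The potential $|w|^{p-1}$ is bounded in $L^{\frac{p+1}{p-1}}(D>R)$, and $\frac{p+1}{p-1}>\frac d2$. Local boundedness gives $|w|\le C\varepsilon_0$ in $\{D\ge R+\frac12\}$. Thus $|w|^{p-1}\le\frac34\kappa^2$ there if $\varepsilon_0$ is small. Comparison with $\sum_je^{-\kappa|t-t_j|/2}$ yields $|w|\le Ce^{-\kappa D/2}$. Now apply the proof of (i) with $q=|w|^{p-1}$ and with $R+\frac12$ in place of $R$. ∎

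**Lemma 2.2.** *The set $\mathcal S_0$ is compact in $H$, and $C^{-1}e^{-\kappa|t|}\le U\le Ce^{-\kappa|t|}$ for all $U\in\mathcal S_0$.*

*Proof.* Let $U_n\in\mathcal S_0$. The maximum of $U_n$ is attained on $\{t=0\}$ and is at least $\kappa^{2/(p-1)}$. The maxima are bounded. Otherwise, blowing up would give a positive solution of $-\Delta W=W^p$ in $\mathbb R^d$. This is excluded by [GS] for $d\ge3$, and by Liouville's theorem for superharmonic functions for $d=2$.

Along a subsequence, $U_n\to U>0$ in $C^2_{loc}$. By monotonicity, $U$ converges as $t\to\infty$ to a solution $U_\infty(\theta)\ge0$.

We claim that $U_\infty=0$. The function $-\partial_tU_n$ is a positive solution of the linearized equation in $\{t>0\}$. Therefore
$$p\int U_n^{p-1}\varphi^2\le\|\varphi\|^2\qquad\text{for all }\varphi\in C_c^\infty(\{t>0\}).$$
Passing to the limit twice gives the same inequality for $U_\infty$ and all compactly supported $\varphi$ on $\mathcal C$. Take $\varphi=\eta(t/L)U_\infty$, with $\eta$ a fixed cut-off function. Using the equation, we get $(p-1)\int_{\mathbb S^{d-1}}U_\infty^{p+1}\le CL^{-2}$. This proves the claim.

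By monotonicity there is now $R$ such that $U_n^{p-1}\le\frac34\kappa^2$ in $\{|t|\ge R\}$ for large $n$. Comparison gives $U_n\le Ce^{-\kappa|t|/2}$. By dominated convergence, $U_n=GU_n^p\to U$ in $H$. Lemma 2.1(i) gives the upper bound. The maximum principle gives the lower bound $U_n\ge(\min_{t=0}U_n)e^{-\kappa|t|}$. As the sequence was arbitrary, both bounds are uniform on $\mathcal S_0$. ∎

We include the short proof of the standard Struwe decomposition.

**Proposition 2.3.** *Let $v_n\ge0$ be bounded in $H$, with $\Gamma(v_n)\to0$. Along a subsequence,*
$$v_n=\sum_{j=1}^\nu T_{t_{j,n}}U_j+o(1)\quad\text{in }H,$$
*where $\nu\ge0$, $U_j\in\mathcal S_0$ and $t_{j+1,n}-t_{j,n}\to\infty$.*

*Proof.* Every nonzero weak limit of translates of $v_n$ is a bubble. Suppose some such profiles have been extracted at mutually diverging positions, and let $r_n$ be the remainder. Then $\|r_n\|^2=\|v_n\|^2-\sum\|U_j\|^2+o(1)$.

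If $r_n\not\to0$ in $L^{p+1}$, then Rellich's theorem and the inequality
$$\|r\|_{L^{p+1}}^{p+1}\le C\|r\|^2\sup_s\|r\|^{p-1}_{L^{p+1}([s,s+1])}$$
give a further profile, far from the previous ones. The norms of bubbles are bounded below, so the process stops. Then $r_n\to0$ in $L^{p+1}$, and
$$r_n=F(v_n)+G\Big(v_n^p-\sum_jT_{t_{j,n}}U_j^p\Big)\to0\quad\text{in }H.\qquad∎$$

## 3. The reduced problem for one bubble

Fix $U\in\mathcal S_0$. The operator $F'(U)=I-pGU^{p-1}$ is a self-adjoint compact perturbation of the identity. Let $K$ be its kernel and $P$ the orthogonal projection onto $K$. Let $B_r$ be the closed ball of radius $r$ in $K$, and write $|x|=\|x\|$ for $x\in K$. Define the Banach space
$$X=\{h\in H:\ \|h\|_X:=\|h\|+\|e^{\kappa|t|}h\|_{L^\infty}<\infty\}.$$
By elliptic regularity and Lemma 2.1(i), $K\subset X$. Thus
$$|Ak|=pU^{p-1}|k(t,\theta)|\le C\|k\|e^{-p\kappa|t|}\qquad(k\in K).\tag{3.1}$$

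**Lemma 3.1.** *There are $\delta>0$ and a real analytic map $V$, from a neighbourhood of $B_\delta$ into $X$, such that*
$$V(0)=U,\qquad\tfrac12U\le V(x)\le2U,\qquad P(V(x)-U)=x.$$
*The function $g=J\circ V$ is real analytic, and $F(V(x))=\nabla g(x)\in K$.*

*Proof.* By Lemma 2.2, the map $h\mapsto h/U$ is bounded from $X$ to $L^\infty$. By (2.1), the map $\varphi\mapsto G(U^p\varphi)$ is bounded from $L^\infty$ to $X$. The series
$$GN(U+h)=\sum_{k\ge0}\binom pkG\big(U^p(h/U)^k\big)$$
therefore shows that $F$ is analytic near $U$ in $X$. The same holds for
$$\Phi(v)=(I-P)F(v)+P(v-U).$$

The operator $\Phi'(U)=F'(U)+P$ is invertible on $H$. Suppose that $\Phi'(U)h=y$ with $y\in X$. Then $z=h+Ph-y$ solves
$$Az=pU^{p-1}z+pU^{p-1}(y-Ph).$$
Elliptic regularity and Lemma 2.1(i) give $z\in X$, hence $h\in X$. So $\Phi'(U)$ is also invertible on $X$.

By the analytic inverse function theorem we may set $V(x)=\Phi^{-1}(x)$. Then $F(V(x))\in K$ and $PV'(x)=I_K$. It follows that $\nabla g(x)=F(V(x))$, which is analytic in $x$. ∎

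The second estimate in the next lemma is the source of the sharp rate.

**Lemma 3.2.** *If $\delta$ is small, the following holds. Let $\|w-U\|\le\delta$ and $x=P(w-U)$. Then*
$$\|w-V(x)\|+|\nabla g(x)|\le C\,\Gamma(w).\tag{3.2}$$
*Suppose in addition that $|w|\le Me^{-\kappa|t|}$ in $\{|t|>R\}$, and that $Aw-N(w)=f_1+f_2$, where $f_2\in L^2$ is supported in $\{|t|\ge R+1\}$. Then*
$$|\nabla g(x)|\le C_{M,R}\Big(\|f_1\|_{H^{-1}}+\int_{\mathcal C}|f_2|e^{-\kappa|t|}\Big).\tag{3.3}$$

*Proof.* Put
$$\rho=w-V(x),\qquad q=\int_0^1N'(V(x)+s\rho)\,ds,\qquad B=I-Gq.$$
Then $P\rho=0$ and $B\rho=F(w)-\nabla g(x)$. The operator $B$ is self-adjoint, and it is close to $F'(U)$ when $\delta$ is small. Hence $\widetilde B=(I-P)B+P$ has a uniformly bounded inverse on $H$. Since $\widetilde B\rho=(I-P)F(w)$, we obtain (3.2).

Choose a unit vector $\xi\in K$ with $\langle\nabla g(x),\xi\rangle=|\nabla g(x)|$, and put $\varphi=\widetilde B^{-1}\xi$. Then $\|\varphi\|\le C$, $P\varphi=\xi$ and $k:=B\varphi\in K$. As $\rho\perp K$,
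$$\langle F(w),\varphi\rangle=\langle\nabla g(x),\varphi\rangle+\langle\rho,k\rangle=|\nabla g(x)|.$$
Moreover $A\varphi=q\varphi+Ak$, and $|q|\le Ce^{-(p-1)\kappa|t|}$ in $\{|t|>R\}$. By (3.1) and Lemma 2.1(i), $|\varphi|\le Ce^{-\kappa|t|}$ in $\{|t|\ge R+1\}$. This proves (3.3). ∎

Let $Z=\{x\in B_\delta:\nabla g(x)=0\}$. Then $V(Z)\subset\mathcal S$. By (3.2), every solution within distance $\delta$ of $U$ belongs to $V(Z)$.

We use two facts from real analytic geometry. The first is the Łojasiewicz gradient inequality [BM]: after decreasing $\delta$, there is $\alpha>0$ such that
$$|g(x)-g(0)|\le C|\nabla g(x)|^{1+\alpha}\qquad(x\in B_\delta).\tag{3.4}$$
The second is that a bounded positive subanalytic function on $(0,s_0)$ is asymptotic to $cs^{m}$ as $s\to0$, with $c>0$ and $m$ rational [BM, DM].

Choose $r=r_U\le\delta/2$ such that $\|V(x)-U\|\le\delta/2$ on $B_r$. If $B_r\subset Z$, set $\gamma_U=1$. Otherwise, for small $s>0$, let
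$$\ell(s)=\min\{|\nabla g(x)|:\ x\in B_r,\ \operatorname{dist}(x,Z)\ge s\}.$$
This function is positive and subanalytic. It satisfies $\ell(s)\le Cs$, because $\nabla g$ is Lipschitz and $\operatorname{dist}(\cdot,Z)$ takes every small value on $B_r$. Hence
$$\ell(s)=(c+o(1))s^{1/\gamma_U}\quad\text{for some rational }\gamma_U\in(0,1].\tag{3.5}$$
In both cases,
$$\operatorname{dist}(x,Z)\le C|\nabla g(x)|^{\gamma_U}\qquad(x\in B_r).\tag{3.6}$$

By Lemma 2.2, finitely many of the balls $\{\|w-U\|<r_U\}$ cover $\mathcal S_0$. We call these balls the *charts*, and we **define $\gamma$ as the least of their exponents $\gamma_U$**. By (3.2), (3.6) and translation invariance,
$$\operatorname{dist}(w,\mathcal S)\le C\,\Gamma(w)^\gamma\qquad\text{whenever }\operatorname{dist}(w,\mathcal S)\text{ is small}.\tag{3.7}$$
Section 6 shows that this exponent is optimal, so $\gamma$ does not depend on the cover. By (3.4), $J$ takes only finitely many values on $\mathcal S$.

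## 4. Setting of the problem and estimate of $Q$

In this section and the next, we consider a sequence
$$v_n=\sigma_n+o(1)\ \text{ in }H,\qquad\sigma_n=\sum_{j=1}^\nu\epsilon_jT_{t_{j,n}}U_j,\qquad t_{j+1,n}-t_{j,n}\to\infty,\tag{4.1}$$
where $\nu\ge2$, $U_j\in\mathcal S_0$ and $\epsilon_j=\pm1$. We drop the index $n$. All statements hold for large $n$, with constants independent of $n$.

Write $\Gamma=\Gamma(v)$, which tends to $0$. Put
$$D(t)=\min_j|t-t_j|,\qquad m_j=\frac{t_j+t_{j+1}}2,\qquad Q_j=e^{-\kappa(t_{j+1}-t_j)},\qquad Q=\max_{1\le j<\nu}Q_j.$$

Since $|\sigma|\le Ce^{-\kappa D}$, we can fix $R$ and then $M_0$ such that, with $\chi=\mathbf 1_{\{D\le R\}}$,
$$N'(\sigma)\le\frac{\kappa^2}4+M_0\chi,\qquad\|\sigma\|_{L^{p+1}(D>R)}\le\frac{\varepsilon_0}2.$$
Define the penalized functional
$$\mathcal J(w)=J(w)+\frac{M_0}2\int_{\mathcal C}\chi\,(w-v)^2.$$

**Lemma 4.1.** *The functional $\mathcal J$ has a local minimizer $w$ with $\|w-v\|\le4\Gamma$. The function $f=Aw-N(w)$ is supported in $\{D\le R\}$, and*
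$$\|f\|_{L^2}\le C\Gamma,\qquad|w|\le Ce^{-\kappa D}\ \text{ in }\{D\ge R+1\}.\tag{4.2}$$

*Proof.* By the choice of $R$ and $M_0$, we have $\mathcal J''(\sigma)\ge\frac34I$. By uniform continuity of $F'$, $\mathcal J''\ge\frac12I$ on a closed ball of fixed radius around $v$. So $\mathcal J$ has a minimizer $w$ on this ball. Since $\nabla\mathcal J(v)=F(v)$,
$$0\ge\mathcal J(w)-\mathcal J(v)\ge-\Gamma\|w-v\|+\tfrac14\|w-v\|^2.$$
Thus $\|w-v\|\le4\Gamma$, and $w$ is an interior point. Its Euler–Lagrange equation gives $f=M_0\chi(v-w)$. The pointwise bound follows from Lemma 2.1(ii). ∎

**Proposition 4.2.** *We have $Q\le C\Gamma$.*

*Proof.* Fix $j<\nu$.

**Step 1. An inner variation.** Let
$$\mathcal H(t)=\int_{\mathbb S^{d-1}}\Big(\frac12(\partial_tw)^2-\frac12|\nabla_\theta w|^2-\frac{\kappa^2}2w^2+\frac{|w|^{p+1}}{p+1}\Big)d\theta.$$
Let $\eta(t)=\eta_0(t-m_j)$, where $\eta_0$ is smooth, equal to $1$ on $(-\infty,-1]$ and equal to $0$ on $[1,\infty)$.

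The curve $w_s(t,\theta)=w(t+s\eta(t),\theta)$ is continuous in $H$. It is differentiable in $L^2$ at $s=0$, with derivative $\eta\,\partial_tw$. A change of variables shows that $\frac d{ds}J(w_s)|_{s=0}=\int\eta'\mathcal H\,dt$. Since $w$ is a local minimizer of $\mathcal J$,
$$\Big|\int_{\mathbb R}\eta'\mathcal H\,dt\Big|=\Big|\int_{\mathcal C}f\,\eta\,\partial_tw\Big|\le C\Gamma.\tag{4.3}$$

**Step 2. The shape of the neck.** Let $\widehat w(t,\theta)=Q_j^{-1/2}w(m_j+t,\theta)$. By (4.2), $|\widehat w|\le Ce^{\kappa|t|}$ on intervals that exhaust $\mathbb R$, and $A\widehat w\to0$ locally uniformly. Thus $\widehat w$ is precompact in $C^1_{loc}$.

Any limit solves $A\widehat w_\infty=0$ and is $O(e^{\kappa|t|})$. Its components along nonconstant spherical harmonics are combinations of $e^{\pm\kappa't}$ with $\kappa'>\kappa$, so they vanish. It remains to find the limit of the spherical mean of $\widehat w$.

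Let $\bar h(s)$ be the spherical mean of $Aw$. The spherical mean of $\widehat w$ equals
$$\frac{e^{-\kappa t}}{2\kappa}\int_{-\infty}^{m_j+t}e^{\kappa(s-t_j)}\bar h(s)\,ds+\frac{e^{\kappa t}}{2\kappa}\int_{m_j+t}^\infty e^{\kappa(t_{j+1}-s)}\bar h(s)\,ds.$$
By Lemma 4.1, $\int_s^{s+1}|\bar h|\le Ce^{-p\kappa D(s)}$, and $T_{-t_i}Aw\to\epsilon_iU_i^p$ in $L^1_{loc}$ for each $i$. Since $p>1$, the contributions far from $t_j$ and $t_{j+1}$, respectively, are uniformly small. Using that $U_i$ is even, we conclude that
$$\widehat w\to c_je^{-\kappa t}+c_{j+1}e^{\kappa t}\ \text{ in }C^1_{loc},\qquad c_i=\frac{\epsilon_i}{2\kappa|\mathbb S^{d-1}|}\int_{\mathcal C}e^{\kappa t}U_i^p\ne0.$$
Consequently
$$Q_j^{-1}\mathcal H(m_j+t)\to-2\kappa^2c_jc_{j+1}|\mathbb S^{d-1}|\ne0$$
uniformly for $|t|\le1$. Since $\int\eta'=-1$, estimate (4.3) gives $Q_j\le C\Gamma$. ∎

## 5. Separation of the bubbles and proof of (a) of Theorem 1.1

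For each $j$, choose a chart that contains $U_j$. Denote its data by $V_j$, $g_j$, $Z_j$ and $r_j$.

**Proposition 5.1.** *In the situation (4.1), there are points $x_j\in B_{r_j}$ such that*
$$\Big\|v-\sum_{j=1}^\nu\epsilon_jT_{t_j}V_j(x_j)\Big\|\le C\zeta_p(\Gamma),\qquad|\nabla g_j(x_j)|\le C\Gamma.$$

*Proof.* **Step 1. The pieces.** Let $I_j=(m_{j-1},m_j)$, with $m_0=-\infty$ and $m_\nu=\infty$. With $w$ as in Lemma 4.1, put
$$w_j=G\big(\mathbf 1_{I_j}(N(w)+f)\big).$$
Then $w=\sum_jw_j$. Also $\epsilon_jT_{-t_j}w_j\to U_j$ in $H$, because $\mathbf 1_{I_j}w-\epsilon_jT_{t_j}U_j\to0$ in $L^{p+1}$.

Fix $j$ and write $s=|t-t_j|$. By (4.2), $|Aw_j|\le Ce^{-p\kappa s}$ for $s>R+1$. Lemma 2.1(i), applied with the single centre $t_j$, gives
$$|w_j|\le Ce^{-\kappa s}\qquad(s\ge R+2).\tag{5.1}$$
If $t\in I_j$ and $i\ne j$, then $|t-t_i|\ge s$ and $|t-t_i|\ge|t_i-t_j|-s$. Applying (5.1) to the other pieces, we obtain
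$$|w-w_j|\le C\min\{Qe^{\kappa s},e^{-\kappa s}\}\quad\text{in }I_j.\tag{5.2}$$
Outside $I_j$ we have $e^{-\kappa s}\le Qe^{\kappa s}$.

**Step 2. The residual of a piece.** We have
$$Aw_j-N(w_j)=\mathbf 1_{I_j}f+\mathbf 1_{I_j}\big(N(w)-N(w_j)\big)-\mathbf 1_{\mathbb R\setminus I_j}N(w_j).$$
Let $f_1$ be the part of this function on $\{s\le R+3\}$, and let $f_2$ be the rest. By (4.2), (5.2) and Hölder's inequality,
$$\|f_1\|_{H^{-1}}\le C\|f\|_{L^2}+C\|w-w_j\|_{L^{p+1}(s\le R+3)}\le C(\Gamma+Q).$$
By (4.2), (5.1) and (5.2),
$$|f_2|\le Ce^{-(p-1)\kappa s}\min\{Qe^{\kappa s},e^{-\kappa s}\}.$$
The two terms in the minimum are equal at $s_0=|\log Q|/(2\kappa)$. Therefore
$$\int|f_2|e^{-\kappa s}\le CQ,\qquad\|f_2\|_{L^2}^2\le CQ^2\int_0^{s_0}e^{2(2-p)\kappa s}ds+CQ^p\le C\zeta_p(Q)^2.$$

**Step 3. Conclusion.** Apply Lemma 3.2 to $\epsilon_jT_{-t_j}w_j$, with $R+2$ in place of $R$, and use $Q\le C\Gamma$. Estimate (3.2) gives $\|w_j-\epsilon_jT_{t_j}V_j(x_j)\|\le C\zeta_p(\Gamma)$. Estimate (3.3) gives $|\nabla g_j(x_j)|\le C\Gamma$. Summing over $j$ and using $\|v-w\|\le4\Gamma$ completes the proof. ∎

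By (3.6), there are $z_j\in Z_j$ with $|x_j-z_j|\le C\Gamma^\gamma$. Hence
$$\Big\|v-\sum_{j=1}^\nu\epsilon_jT_{t_j}V_j(z_j)\Big\|\le C\big(\Gamma^\gamma+\zeta_p(\Gamma)\big).\tag{5.3}$$
Each $V_j(z_j)$ is a bubble comparable to $e^{-\kappa|t|}$. By Lemma 2.2, it is the translate of a centred bubble by a bounded amount.

**Proof of (a) of Theorem 1.1.** Suppose that, for each $n$, the statement with $C=n$ fails for some $v_n\ge0$ with $\|v_n\|\le E$. Its failure for $\nu=0$ gives $E>n\Gamma(v_n)^\gamma$, so $\Gamma(v_n)\to0$. Apply Proposition 2.3.

- If $\nu=0$, then $v_n\to0$, and $\|v_n\|\le\Gamma(v_n)+C\|v_n\|^p$ gives $\|v_n\|\le2\Gamma(v_n)$.
- If $\nu=1$, we use (3.7).
- If $\nu\ge2$, we use (5.3) and Proposition 4.2.

In each case the statement holds along a subsequence with a fixed constant. This is a contradiction. ∎

Positivity of $v_n$ was used only in Proposition 2.3. The same argument, together with Lemma 2.2, therefore gives the following local statement. For each $\nu\ge1$ there are $\delta,C>0$ such that, if $U_j\in\mathcal S_0$, $\epsilon_j=\pm1$ and
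$$\Big\|v-\sum_{j=1}^\nu\epsilon_jT_{t_j}U_j\Big\|\le\delta,\qquad|t_i-t_j|\ge\frac1\delta\quad(i\ne j),$$
then $\|v-\sum_j\epsilon_jW_j\|\le C\omega_\nu(\Gamma(v))$ for some bubbles $W_j$.

## 6. Optimal examples and proof of (b) of Theorem 1.1

**Lemma 6.1.** *The set $\mathcal M$ is weakly sequentially closed. Moreover, suppose that $\sigma_n\in\mathcal M$ and*
$$\sigma_n-\sum_{j=1}^\nu T_{t_{j,n}}U_j\to0,$$
*where $U_j\in\mathcal S$ and $|t_{i,n}-t_{j,n}|\to\infty$ for $i\ne j$. Then, along a subsequence, $\sigma_n=\sum_{j=1}^\nu T_{t_{j,n}}W_{j,n}$ with $W_{j,n}\in\mathcal S$ and $W_{j,n}\to U_j$.*

*Proof.* Any two bubbles satisfy $\langle U,U'\rangle=\int U^pU'>0$. So the elements of a bounded sequence in $\mathcal M$ have a bounded number of terms. Along a subsequence,
$$\sigma_n=\sum_{i=1}^\mu T_{s_{i,n}}U'_{i,n},\qquad U'_{i,n}\to U_i'\ \text{ in }\mathcal S_0.$$
After a further extraction, the weak limit of $T_{-\tau_n}\sigma_n$ is a sum of translates of those $U_i'$ for which $s_{i,n}-\tau_n$ stays bounded. Taking $\tau_n=0$ proves the first assertion.

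For the second, taking $\tau_n=s_{i,n}$ shows that each $s_{i,n}$ stays at bounded distance from some $t_{j,n}$. Taking $\tau_n=t_{j,n}$ writes $U_j$ as a sum of bubbles. This sum has exactly one term, since a sum $\sigma$ of two or more bubbles satisfies $A\sigma<\sigma^p$. ∎

In particular, $\mathcal M$ and $\mathcal S$ coincide in a neighbourhood of any bubble.

**Proof of (b) of Theorem 1.1.**

**Step 1. One bubble.** Suppose first that $\gamma=1$. Take $v_n=(1+\frac1n)\Psi$. Since $F$ is locally Lipschitz, $\operatorname{dist}(v_n,\mathcal M)=\operatorname{dist}(v_n,\mathcal S)\ge c\,\Gamma(v_n)>0$.

Suppose next that $\gamma<1$. Take a chart with $\gamma_U=\gamma$, and let $x_n$ attain $\ell(1/n)$. Along a subsequence, $v_n=V(x_n)$ converges to a bubble. Every bubble $W$ within $\delta/2$ of $v_n$ satisfies $P(W-U)\in Z$, so $\|W-v_n\|\ge\operatorname{dist}(x_n,Z)\ge1/n$. Since $\Gamma(v_n)=\ell(1/n)$, (3.5) gives
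$$\operatorname{dist}(v_n,\mathcal M)\ge1/n\ge c\,\Gamma(v_n)^\gamma.$$

**Step 2. Two bubbles, for $p\le2$.** Let $L\to\infty$, and put
$$Q=e^{-\kappa L},\qquad\Psi_1=\Psi,\qquad\Psi_2=T_L\Psi,\qquad\sigma=\Psi_1+\Psi_2,$$
$$D=\min\{|t|,|t-L|\},\qquad\psi=\min\{e^{-\kappa|t|},e^{-\kappa|t-L|}\}.$$
Then $\psi\le Qe^{\kappa D}$, with equality on $[0,L]$. For $0\le\rho\le\psi$, the function $\mathcal R(\rho)=(\sigma+\rho)^p-\Psi_1^p-\Psi_2^p$ satisfies
$$c\,e^{-(p-1)\kappa D}\psi\le\mathcal R(\rho)\le Ce^{-(p-1)\kappa D}\psi.\tag{6.1}$$

By (2.1), if $R$ is fixed large enough, the monotone map $\rho\mapsto G(\mathbf 1_{[R,L-R]}\mathcal R(\rho))$ preserves the set $\{0\le\rho\le\psi\}$. Iterating from $0$ gives a fixed point $\rho$, and $\|\rho\|\le C\|\psi\|_{L^2}\le CQ^{1/2}$. The function $v=\sigma+\rho$ satisfies
$$Av-v^p=-\mathbf 1_{\mathbb R\setminus[R,L-R]}\mathcal R(\rho).$$
Since $\psi\le e^{\kappa R}Q$ outside $[R,L-R]$, we get $0<\Gamma(v)\le CQ$.

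Choose $\sigma'\in\mathcal M$ with $\|v-\sigma'\|\le\operatorname{dist}(v,\mathcal M)+Q^2$. Then $\|\sigma'-\sigma\|\le CQ^{1/2}$. Let $V$ be the map of Lemma 3.1 at $\Psi$. By Lemma 6.1, along a sequence $L\to\infty$,
$$\sigma'=V(x_1)+T_LV(x_2),\qquad x_1,x_2\in Z.$$
The functions $h_j=V(x_j)-\Psi$ satisfy
$$\|h_j\|\ge|x_j|,\qquad|h_j|\le C|x_j|e^{-\kappa|t|},\qquad|Ah_j|\le C|x_j|e^{-p\kappa|t|}.$$
Hence $\langle h_1,T_Lh_2\rangle=o(1)|x_1||x_2|$, and so $|x_1|+|x_2|\le CQ^{1/2}$.

On $[L/3,2L/3]$ we have $Qe^{2\kappa D}\ge Q^{1/3}$. There (6.1) gives
$$A(v-\sigma')=\mathcal R(\rho)-Ah_1-T_LAh_2\ge\big(cQe^{2\kappa D}-CQ^{1/2}\big)e^{-p\kappa D}\ge\tfrac c2Qe^{(2-p)\kappa D}.$$
If $p<2$, test this with a fixed bump function centred at $L/2$, which gives $\|v-\sigma'\|\ge cQ^{p/2}$. If $p=2$, test it with a cut-off function equal to $1$ on $[L/3+1,2L/3-1]$, which gives $\|v-\sigma'\|\ge cQ\sqrt L$. In both cases,
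$$\operatorname{dist}(v,\mathcal M)\ge c\,\zeta_p(Q)\ge c'\zeta_p(\Gamma(v)).$$

**Step 3. More bubbles.** Fix $v$ and let $s\to\infty$. Then $\Gamma(v+T_s\Psi)\to\Gamma(v)$ and $v+T_s\Psi\rightharpoonup v$. Since $\mathcal M$ is weakly sequentially closed,
$$\liminf_{s\to\infty}\operatorname{dist}(v+T_s\Psi,\mathcal M)\ge\operatorname{dist}(v,\mathcal M).$$
So we may add any fixed number of distant bubbles to the examples above.

Let $\nu\ge2$. For small $s$, either $\zeta_p(s)\le Cs^\gamma$, which is always the case if $p>2$, or $p\le2$ and $s^\gamma\le\zeta_p(s)$. We use Step 1 in the first case and Step 2 in the second. ∎

## 7. Proof of Proposition 1.2

Suppose that the kernel $K$ is the tangent space of the orbit of $U$ under translations and rotations. Then $Z$ contains a neighbourhood of $0$. By analyticity $\nabla g\equiv0$, so $\gamma_U=1$.

We also recall from [FS] the kernel at $\Psi$. It is $\mathbb R\Psi'$ unless $\kappa=\kappa_l$ for some $l$. In that case it also contains the functions $\Psi^{(p+1)/2}Y$, where $Y$ is a spherical harmonic of degree $l$, and these span the rest of it.

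**(i)** Here $\mathcal S_0=\{\Psi\}$ by [DEL], so $\gamma=1$ for $\kappa<\kappa_1$. For $\kappa=\kappa_1$, [ZZ, Theorem 1.1] states that the estimate $\operatorname{dist}(v,\mathcal S)^3\le C\Gamma(v)$ holds for nonnegative $v$ near $\mathcal S$ and is sharp. Thus $\gamma=\frac13$.

**(ii)** Rescaling $t$ and $v$ replaces $A$ by
$$A_\mu=-\partial_t^2-\mu\Delta_\theta+\kappa_1^2,\qquad\mu=\kappa_1^2/\kappa^2.$$
Now $\Psi$ and $X$ do not depend on $\mu$.

The map $\varphi\mapsto A_\mu^{-1}(\Psi^p\varphi)$, from $L^\infty$ to $X$, is norm continuous in $\mu$. This is clear for the $H$ norm. For the weighted norm, write
$$A_\mu^{-1}=\int_0^\infty e^{s(\partial_t^2-\kappa_1^2)}e^{\mu s\Delta_\theta}\,ds.$$
The first factor is a contraction for $\|e^{\kappa_1|t|}\cdot\|_{L^\infty}$. The second is norm continuous in $\mu$ on $L^\infty(\mathbb S^{d-1})$ for each $s>0$, and it converges exponentially to the mean as $s\to\infty$. Dominated convergence gives the claim.

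The proof of Lemma 2.2 is uniform for $\mu$ near $1$. Together with [DEL] and (2.1), it shows that all centred bubbles converge to $\Psi$ in $X$ as $\mu\to1$.

Let $\phi=\Psi^{(p+1)/2}\theta$, an $\mathbb R^d$-valued function. For small $x\in\mathbb R^d$, consider the system
$$V=A_\mu^{-1}\big(V^p+\Psi^{p-1}c\cdot\phi\big),\qquad\int\Psi^{p-1}(V-\Psi)\phi=x,$$
for $V\in X$ even in $t$ and $c\in\mathbb R^d$. As in Lemma 3.1, it has a locally unique solution $(V_\mu(x),c_\mu(x))$. This solution is analytic in $x$, with derivatives continuous in $\mu$. By $O(d)$-equivariance, $c_\mu(x)=h_\mu(|x|^2)x$.

For $\mu=1$ we have $h_1(0)=0$, and part (i) gives $|c_1(x)|\ge c\,\Gamma(V_1(x))\ge c'|x|^3$. Hence $h_1'(0)\ne0$. It follows that $h_\mu'\ne0$ in a fixed neighbourhood of $0$ for $\mu$ near $1$.

A non-radial centred bubble $U$ corresponds to a zero $x\ne0$ of $c_\mu$. There $Dc_\mu=2h_\mu'\,x\otimes x$ has rank one. The even part of the kernel at $U$ is isomorphic to $\ker Dc_\mu(x)$. It thus has dimension $d-1$, and it is generated by rotations. The odd part is $\mathbb R\partial_tU$, because $\partial_tU$ has one sign in $\{t>0\}$. Finally, the kernel at $\Psi$ is $\mathbb R\Psi'$ for $\kappa_1<\kappa<\kappa_2$. So every kernel is tangent to an orbit, and $\gamma=1$.

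**(iii)** Use Lemma 3.1 at $U=\Psi$. We have $\nabla g(x)=O(|x|^2)$ and
$$\langle\nabla g(x),x\rangle=-\frac{p(p-1)}2\int_{\mathcal C}\Psi^{p-2}x^3+O(|x|^4).$$
Let $k=\Psi^{(p+1)/2}Y$, where $Y$ is a zonal harmonic of degree $l$. For $d\ge3$ and even $l$, $\int Y^3\ne0$, by the linearization formula for Gegenbauer polynomials. So, near $0$, the set $Z\setminus\{0\}$ misses a cone around $k$. Then $v=V(sk)$ satisfies $\operatorname{dist}(v,\mathcal S)\ge cs$ and $\Gamma(v)\le Cs^2$. By (3.7), $\gamma\le\frac12$. ∎

## 8. Proofs of Theorems 1.3 and 1.4

**Proof of Theorem 1.3.** By homogeneity we may assume that $v$ lies on the sphere
$$\Sigma=\{\|v\|^2=E_0\},\qquad E_0=S_{a,b}^{-\frac{p+1}{p-1}}.$$
The minimizers of $J$ on $\Sigma$ are exactly the extremals in $\Sigma$. They are the functions $\pm U$ with $U$ a bubble of least energy. The deficit of $v$ is comparable to
$$\varepsilon=J(v)-\min_\Sigma J=\frac1{p+1}\Big(E_0-\int|v|^{p+1}\Big).$$
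Let $\rho=\frac12\operatorname{dist}(v,\mathcal Z)$. Since $\rho$ is bounded, we may assume that $\varepsilon$ is small and $\rho>0$.

Ekeland's principle [Ek] gives $w\in\Sigma$ with $\|w-v\|\le\rho$ and $J(w)\le J(v)$, such that the tangential part of $F(w)$ has norm at most $\varepsilon/\rho$. Also $0\le\langle F(w),w\rangle\le(p+1)\varepsilon$. Hence $\Gamma(w)\le C\varepsilon/\rho$.

Minimizing sequences are precompact up to translations [CW]. So $w$ or $-w$ is close to a bubble of least energy. All nearby bubbles also have least energy, because $J(\mathcal S)$ is finite. By (3.7),
$$\rho\le\operatorname{dist}(w,\mathcal Z)\le C(\varepsilon/\rho)^\gamma.$$
That is, $\varepsilon\ge c\rho^{1+1/\gamma}$. ∎

For the flow we need a one-sided Łojasiewicz inequality at infinity, of the kind used by Brendle [Br] for the Yamabe flow. Fix $0<\alpha<\min\{1,p-1\}$ such that (3.4) holds in every chart.

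**Proposition 8.1.** *Let $v_n\ge0$ be bounded in $H$, with $\Gamma(v_n)\to0$ and $J(v_n)\to J_\infty$. Then, along a subsequence,*
$$J(v_n)-J_\infty\le C\,\Gamma(v_n)^{1+\alpha}.$$

*Proof.* Apply Proposition 2.3. If $\nu=0$, then $J_\infty=0$ and $J(v)\le\frac12\|v\|^2\le2\Gamma^2$.

Otherwise $J_\infty=\sum_jJ(U_j)=\sum_jg_j(0)$. Take the points $x_j$ from Proposition 5.1, or from (3.2) if $\nu=1$. Put $\sigma_j=T_{t_j}V_j(x_j)>0$ and $\widetilde\sigma=\sum_j\sigma_j$. Taylor's formula at $v$ gives
$$J(v)\le J(\widetilde\sigma)+C\zeta_p(\Gamma)^2.$$

For $y,z\ge0$ we have $(y+z)^{p+1}\ge y^{p+1}+(p+1)y^pz+z^{p+1}$. At each point, add the numbers $\sigma_j$ in decreasing order and apply this inequality. This gives
$$\widetilde\sigma^{p+1}\ge\sum_j\sigma_j^{p+1}+\frac{p+1}2\sum_{i\ne j}\sigma_i^p\sigma_j.$$
Therefore, by (3.1) and Propositions 4.2 and 5.1,
$$J(\widetilde\sigma)-\sum_jg_j(x_j)\le\frac12\sum_{i\ne j}\langle F(\sigma_i),\sigma_j\rangle\le C\,\Gamma Q\le C\Gamma^2,$$
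where the sum is empty if $\nu=1$. Finally, $g_j(x_j)-g_j(0)\le C\Gamma^{1+\alpha}$ by (3.4), and $\zeta_p(\Gamma)^2\le C\Gamma^{1+\alpha}$. ∎

On the cylinder the flow reads $\partial_s(v^p)=-Av$. Put $c_p=4p/(p+1)^2$. An *energy solution* is a map $v:[0,\infty)\to H$, with $v\ge0$, such that:

- $z=v^{(p+1)/2}$ belongs to $H^1_{loc}([0,\infty);L^2)$;
- the equation holds in $H^{-1}$ for almost every $s$;
- the function $s\mapsto\frac12\|v(s)\|^2+c_p\int_0^s\|\partial_sz\|_{L^2}^2$ is nonincreasing.

This is the usual class given by the implicit Euler scheme in $H^{-1}$ (cf. [Bz]). We use only the three listed properties.

**Proof of Theorem 1.4.**

**Step 1. Extinction and rescaling.** We follow Berryman and Holland [BH]. Let $Y=\int v^{p+1}$. Then $Y'=-\frac{p+1}p\|v\|^2$ and $(Y')^2\le4Y\|\partial_sz\|^2_{L^2}$. While $Y>0$, the energy inequality gives
$$d\|v\|^2\le\frac2{p+1}\|v\|^2\,\frac{Y'}Y\,ds$$
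in the sense of measures. So the quotient $\|v\|^2Y^{-2/(p+1)}$ is nonincreasing. It is at least $S_{a,b}^{-1}$, and it equals $-\frac p{p-1}\big(Y^{\frac{p-1}{p+1}}\big)'$. Hence $Y$ vanishes at a finite time $T_*$, and $Y^{\frac{p-1}{p+1}}$ is comparable to $T_*-s$.

Put
$$\lambda=\Big(\tfrac{p-1}p(T_*-s)\Big)^{\frac1{p-1}},\qquad\tau=\frac p{p-1}\log\frac{T_*}{T_*-s},\qquad v(s)=\lambda\,w(\tau).$$
Then $w$ is bounded in $H$ and bounded away from $0$ in $L^{p+1}$. It solves $\partial_\tau(w^p)=-Aw+w^p$.

Let $y=\|\partial_\tau w^{(p+1)/2}\|_{L^2}$. Hölder's inequality gives $\Gamma(w)\le Cy$ for almost every $\tau$. We also have $\partial_\tau\lambda=-\lambda/p$ and $\frac p{p+1}\partial_\tau\int w^{p+1}=\int w^{p+1}-\|w\|^2$. With these two identities, the energy inequality becomes
$$dJ(w)\le-c_py^2\,d\tau.$$
In particular, $J(w)$ decreases to a finite limit $J_\infty$.

**Step 2. Convergence.** There is $C$ such that $J(w)-J_\infty\le C\Gamma(w)^{1+\alpha}$ for all large $\tau$. Otherwise the inequality would fail with $C=n$ at times $\tau_n\to\infty$. Then $\Gamma(w(\tau_n))\to0$, contradicting Proposition 8.1.

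Thus $e(\tau)=\int_\tau^\infty y^2$ satisfies $e\le Cy^{1+\alpha}$ for almost every large $\tau$. As long as $e>0$,
$$-\big(e^{\frac\alpha{1+\alpha}}\big)'=\frac\alpha{1+\alpha}\,y^2e^{-\frac1{1+\alpha}}\ge cy.$$
Hence $\int^\infty y\,d\tau<\infty$. So $w^{(p+1)/2}$ converges in $L^2$, and $w$ converges in $L^{p+1}$ to some $U\ge0$ with $U\ne0$.

Choose $\tau_n\to\infty$ with $\Gamma(w(\tau_n))\to0$. Along this sequence, $w=F(w)+Gw^p\to GU^p$ in $H$. Therefore $U\in\mathcal S$ and $J_\infty=J(U)$. Since $J(w)\to J(U)$ and $w\to U$ in $L^{p+1}$, we get $\|w\|\to\|U\|$ as $\tau\to\infty$. Together with weak convergence, this gives $w\to U$ in $H$. ∎
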